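\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{ex}{Example}
\newtheorem{mdef}{Definition}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\At}{\mathsf{At}}
\newcommand{\LRCN}{\mathsf{LRCN}}
\newcommand{\sk}{\mathsf{sk}}
\newcommand{\ds}{\mathsf{ds}}
\newcommand{\logic}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\BM}{\logic{BM}}
\newcommand{\KR}{\logic{KR}}
\newcommand{\CLV}{\logic{CLV}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\val}[1]{\|#1\|}

\title{Hyperformal Cores, Projective Spaces, and Weak Relevant Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{hyperformal core} of a logic consists of those theorems that survive a given class of non-uniform substitutions. Standefer, Logan, and Ferguson showed that the relevant logic $\mathbf{BM}$ is closed under lericone substitutions, and $\mathbf{B}$ under faithful ones. We prove the converse: $\mathbf{BM}$ and $\mathbf{B}$ are \emph{exactly} the corresponding cores of $\mathbf{R}$, and of every logic between $\mathbf{B}$ and $\mathbf{KR}$. The proof builds countermodels in an infinite-dimensional projective space. We also show that one further axiom yields the cores $\mathbf{CLV}$ and $\mathbf{CLV}^{\sim}$ of classical logic, which solves the axiomatization problem posed by those authors. The coarser kinds of hyperformality behave quite differently. The depth and signed depth cores of $\mathbf{R}$ are undecidable, and no finite set of axioms generates them by the usual rules.
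\end{abstract}

\maketitle

\section{Introduction}

A logic is \emph{hyperformal} when its theorems survive substitutions that may treat two occurrences of one atom differently, provided that the occurrences sit in suitably different places. The notion grew out of the study of variable sharing. \citet{belnap} proved that the antecedent and consequent of a provable relevant conditional have an atom in common, and \citet{brady} proved that in weak relevant logics some common atom lies under the same number of conditionals on both sides. \citet{logan22} traced this phenomenon to closure under substitutions that vary with depth.

Ever finer notions of place have followed. \citet{logan21} tracks sign together with depth, and \citet{fl25} track the sequence of negations and conditionals above an atom. \citet{slf} also record whether the atom lies to the left or the right of each nested conditional. They call the resulting substitutions \emph{lericone substitutions}. They prove that \BM{} is closed under all of these, and that \logic{B} is closed under the \emph{faithful} ones, which ignore double negations.

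These are soundness theorems. They say that a weak logic meets a certain standard, and leave open whether the standard calls for so weak a logic. To settle that, one has to start from a strong logic and determine its \emph{core}, the set of all its theorems that meet the standard. Little has been known about cores. \citet{llw} isolated the depth core of \logic{R} and gave it a recursive axiomatization. \citet{slf} gave semantics and tableaux for the lericone and faithful cores of classical logic, \CLV{} and $\CLV^{\sim}$, and ranked their axiomatization first among the remaining problems. \citet{fl26} treated a core of the modal logic \logic{K} in the same way, and reported that logics defined in this manner continue to resist axiomatization.

Our main result is the missing completeness theorem.

\vspace{.2cm}

\noindent\emph{Core Theorem:} A formula is a theorem of \logic{B} iff all its faithful lericone instances are theorems of \logic{R}. It is a theorem of \BM{} iff all its lericone instances are theorems of \logic{R}.

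\vspace{.2cm}

\noindent Here \logic{R} may be replaced by any logic between \logic{B} and \KR, for example \logic{DW}, \logic{DJ}, \logic{TW}, \logic{RW}, \logic{T}, or \logic{E}. Thus the weakest standard relevant logics can be recovered from any of these by a purely syntactic test.

Section~\ref{sec:setup} fixes notation and reduces membership in a core to the provability of a single formula. Section~\ref{sec:core} proves the Core Theorem and discusses its bearing on the theory of topic. Section~\ref{sec:clv} axiomatizes \CLV, $\CLV^{\sim}$, and the modal core. Section~\ref{sec:depth} turns to the coarser substitutions, and proves undecidability and non-finite axiomatizability results for their cores. Section~\ref{sec:conclusion} lists what remains open.

\section{Setup}\label{sec:setup}

Formulas are built from a countably infinite set $\At$ of atoms by $\land$, $\lor$, $\neg$, and $\to$, and $\LL$ is the set of all formulas. A \emph{logic} is a set of formulas closed under uniform substitution. The logic \BM{} has the following axioms and rules.
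\begin{enumerate}[({A}1)]
\item $A\to A$
\item $(A\land B)\to A$ and $(A\land B)\to B$
\item $A\to(A\lor B)$ and $B\to(A\lor B)$
\item $(A\land(B\lor C))\to((A\land B)\lor(A\land C))$
\item $((A\to B)\land(A\to C))\to(A\to(B\land C))$
\item $((A\to C)\land(B\to C))\to((A\lor B)\to C)$
\item $\neg(A\land B)\to(\neg A\lor\neg B)$
\item $(\neg A\land\neg B)\to\neg(A\lor B)$
\end{enumerate}
\begin{enumerate}[({R}1)]
\item $A,B\Rightarrow A\land B$
\item $A,A\to B\Rightarrow B$
\item $A\to B\Rightarrow\neg B\to\neg A$
\item $A\to B,C\to D\Rightarrow(B\to C)\to(A\to D)$
\end{enumerate}
For \logic{B} we add (A9) $\neg\neg A\to A$ and (R5) $A\to\neg B\Rightarrow B\to\neg A$. The logics $\logic{T}\subseteq\logic{E}\subseteq\logic{R}$ are those of \citet{ab}, and \KR{} is \logic{R} with the axiom $(A\land\neg A)\to B$. Classical logic is \logic{CL}.

A \emph{\KR-frame} is a set $K$ with a point $0$ and a ternary relation $R$ such that:
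\begin{itemize}
\item $R$ is invariant under permutations of its arguments;
\item $R0ab$ iff $a=b$, and $Raaa$ always holds;
\item if $Rabe$ and $Recd$, then $Racf$ and $Rfbd$ for some $f$.
\end{itemize}
A valuation gives each formula $A$ a value $\val{A}\subseteq K$. Atoms get arbitrary subsets, $\land$, $\lor$, and $\neg$ are the Boolean operations, and
\[
X\to Y=\neg(X\circ\neg Y),\qquad\text{where } X\circ Y=\{c: Rabc\text{ for some }a\in X,\ b\in Y\}.
\]
Note that $0\in X\to Y$ iff $X\subseteq Y$. We use only the soundness of this semantics: if $A\in\KR$, then $0\in\val{A}$ under every valuation on every \KR-frame \citep[see][]{urquhart}.

\subsection{Substitutions and Cores}

The following definitions come from \citet{slf}. A \emph{lericone sequence} is a word in the letters $l,r,n$, possibly followed by a single $c$. The set of these is $\LRCN$, and $\varepsilon$ is the empty word.

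\begin{mdef}
A \emph{lericone substitution} is a function $\sigma:\LRCN\times\At\to\LL$. It extends to all formulas by letting $\sigma(x,\cdot)$ commute with $\land$ and $\lor$, and setting
\begin{align*}
\sigma(x,\neg A)&=\neg\sigma(nx,A),\\
\sigma(\varepsilon,A\to B)&=\sigma(c,A)\to\sigma(c,B),\\
\sigma(x,A\to B)&=\sigma(lx,A)\to\sigma(rx,B)\qquad(x\neq\varepsilon).
\end{align*}
It is \emph{faithful} if $\sigma(xnny,A)=\sigma(xy,A)$ for all $xnny\in\LRCN$ and all formulas $A$.\footnote{It matters that this is required of all formulas, as it is by \citet{slf}. If it is required only of atoms, as by \citet{fl26}, then $\neg\neg(p\to p)$ can be sent to $\neg\neg(p\to q)$, so \logic{B} is not closed. On formulas whose main connective is $\to$, the two readings give the same cores.}
\end{mdef}

\begin{mdef}
The \emph{core} of a logic \logic{L} for a class of lericone substitutions is the set of $A$ such that $\sigma(\varepsilon,A)\in\logic{L}$ for every $\sigma$ in the class. The core for all lericone substitutions is $\logic{L}^{\LRCN}$, and the core for the faithful ones is $\logic{L}^{\LRCN^{\sim}}$.
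\end{mdef}

As \citet{slf} show, these two are the largest subsets of \logic{L} closed under the respective substitutions.

\subsection{Skeletons}

We treat two cases in parallel. The \emph{unrestricted case} concerns \BM{} and all lericone substitutions. The \emph{faithful case} concerns \logic{B} and the faithful ones.

\begin{mdef}
Put $\varepsilon^l=\varepsilon^r=c$, and put $x^l=lx$ and $x^r=rx$ for $x\neq\varepsilon$. Put $x^n=nx$, except that in the faithful case $(ny)^n=y$. The set $P$ of \emph{positions} is the closure of $\{\varepsilon\}$ under these three operations.
\end{mdef}

In the faithful case no position contains $nn$, and $x\mapsto x^n$ is an involution of $P$.

\begin{mdef}
Fix pairwise distinct atoms $p_x$, for $p\in\At$ and $x\in P$. The \emph{skeleton} maps $\sk_x$ commute with $\land$ and $\lor$ and satisfy
\[
\sk_x(p)=p_x,\quad \sk_x(\neg A)=\neg\sk_{x^n}(A),\quad \sk_x(A\to B)=\sk_{x^l}(A)\to\sk_{x^r}(B).
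\]
\end{mdef}

\begin{ex}
The map $\sk_\varepsilon$ sends $(p\to q)\to(\neg q\to\neg p)$ to $(p_{lc}\to q_{rc})\to(\neg q_{nlc}\to\neg p_{nrc})$. It sends $\neg\neg p\to p$ to $\neg\neg p_{nnc}\to p_c$ in the unrestricted case, and to $\neg\neg p_c\to p_c$ in the faithful case.
\end{ex}

The next two lemmas are essentially due to \citet{slf}. We include proofs because we shall reuse them for other logics.

\begin{lemma}\label{lem:skeleton}
In either case, $A$ is in the core of a logic \logic{L} iff $\sk_\varepsilon(A)\in\logic{L}$.
\end{lemma}
\begin{proof}
Let $\sigma$ be a substitution of the relevant kind. By induction on $A$, for every $x\in P$ the uniform substitution $p_y\mapsto\sigma(y,p)$ carries $\sk_x(A)$ to $\sigma(x,A)$. Faithfulness is used in the negation step. This proves the `if' direction.

Conversely, define $\nu:\LRCN\to P$ by $\nu(\varepsilon)=\varepsilon$, $\nu(c)=c$, and $\nu(ax)=\nu(x)^a$ for $a\in\{l,r,n\}$. Put $\iota(x,p)=p_{\nu(x)}$. By induction, $\iota(x,A)=\sk_{\nu(x)}(A)$ for all $x$ and $A$. In the faithful case $\nu(xnny)=\nu(xy)$, so $\iota$ is faithful. Hence if $A$ is in the core, then $\sk_\varepsilon(A)=\iota(\varepsilon,A)\in\logic{L}$.
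\end{proof}

Until further notice, $\Lambda$ is \BM{} in the unrestricted case and \logic{B} in the faithful case.

\begin{lemma}\label{lem:sound}
If $A\in\Lambda$, then $\sk_\varepsilon(A)\in\Lambda$.
\end{lemma}
\begin{proof}
Each position ending in $c$ is reached from $c$ by a unique sequence of the three operations, if in the faithful case we never apply $n$ twice in succession. Applying the same sequence to a fixed $x\in P$ gives a map $\theta$ that commutes with the operations. So the uniform substitution $p_y\mapsto p_{\theta(y)}$ carries $\sk_c(C)$ to $\sk_x(C)$ for every $C$. Consequently,
\begin{equation}\label{eq:move}
\sk_\varepsilon(C\to D)\in\Lambda\quad\text{implies}\quad\sk_x(C)\to\sk_x(D)\in\Lambda\quad\text{for every }x\in P.
\end{equation}

Now use induction on derivations. The map $\sk_\varepsilon$ takes each axiom to an instance of the same axiom, and it commutes with (R1). For the other rules, apply \eqref{eq:move} to the conditional premises and then apply the rule again. Take $x=\varepsilon$ for the major premise of (R2), take $x=nc$ for (R3) and (R5), and take $x=lc$ and $x=rc$ for the two premises of (R4).
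\end{proof}

\section{The Lericone Cores of Relevant Logics}\label{sec:core}

By these lemmas, it remains to refute in \KR{} the skeleton of each non-theorem of $\Lambda$. The canonical model of $\Lambda$ is far from being a \KR-frame, so we will spread its points over a frame of another kind. The frames we use are projective spaces, which \citet{urquhart} brought into relevant logic. The construction proceeds step by step, in the manner familiar from the representation theory of relation algebras \citep{hh}.

\subsection{Theories and Projective Spaces}

A \emph{theory} is a set of formulas closed under conjunction and under $\Lambda$-provable implication. It is \emph{prime} if it contains a disjunct of each disjunction it contains. We count $\emptyset$ and $\LL$ as prime theories. Write
\[
\Gamma^*=\{A:\neg A\notin\Gamma\},\qquad \Gamma\cdot\Delta=\{B: A\to B\in\Gamma\text{ for some }A\in\Delta\}.
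\]
Then $\emptyset^*=\LL$ and $\LL^*=\emptyset$. Also,
\begin{equation}\label{eq:trivial}
\Gamma\cdot\Delta\subseteq\Theta\quad\text{whenever}\quad\Gamma=\emptyset,\ \Delta=\emptyset,\text{ or }\Theta=\LL.
\end{equation}
The following facts are standard \citep[see][]{rlr}.

\begin{lemma}\label{lem:theories}\mbox{}
\begin{enumerate}[(i)]
\item A theory omitting $D$ extends to a prime theory omitting $D$. In particular, if $C\to D\notin\Lambda$, then some prime theory contains $C$ and omits $D$.
\item If $\Gamma$ is a prime theory, so is $\Gamma^*$. In the faithful case, $\Gamma^{**}=\Gamma$.
\item If $\Gamma$ is a theory and $C\to D\notin\Gamma$, then there are prime theories $\Delta$ and $\Theta$ with $C\in\Delta$, $D\notin\Theta$, and $\Gamma\cdot\Delta\subseteq\Theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Up to provable equivalence the formulas form a distributive lattice, whose filters are the theories. So a theory disjoint from a set closed under disjunction extends to a prime theory disjoint from that set. This gives (i). Part (ii) follows from (R3), (A7), (A8), and, in \logic{B}, the equivalence of $A$ with $\neg\neg A$.

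For (iii), $\{B:C\to B\in\Gamma\}$ is a theory by (A5) and (R4). Extend it to a prime theory $\Theta$ omitting $D$. The set $Z=\{A: A\to B\in\Gamma\text{ for some }B\notin\Theta\}$ is closed under disjunction, by (A6), (R4), and the primeness of $\Theta$. By (R4), it is disjoint from the theory $\{A:C\to A\in\Lambda\}$. Extend that theory to a prime theory $\Delta$ disjoint from $Z$.
\end{proof}

Let $V$ be a vector space over $\Q$. Take as points the subspaces $\Q v$, including the zero subspace, and let $Rabc$ hold when $a,b,c$ have generators summing to $0$. This is a \KR-frame. Indeed, $Raaa$ holds because $v+v-2v=0$. If $Rabe$ and $Recd$, then after rescaling $a,b,c,d$ have generators summing to $0$, and the sum of the generators of $a$ and $c$ spans the required $f$.

We identify a set of points with the set of their generators. Values of formulas are then the subsets of $V$ closed under nonzero scalar multiples, and
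\begin{equation}\label{eq:arrow}
v\in X\to Y\quad\text{iff}\quad v+w\in Y\text{ for every }w\in X.
\end{equation}

\subsection{Labellings}

The atoms of a skeleton at different positions are distinct. A single vector can therefore represent a different theory at each position.

\begin{mdef}
A \emph{labelling} of a rational vector space $U$ assigns a prime theory $T_x(v)$ to each $x\in P$ and $v\in U$, so that:
\begin{enumerate}[({L}1)]
\item $T_x(\lambda v)=T_x(v)$ for $\lambda\neq0$;
\item $T_{x^n}(v)=T_x(v)^*$;
\item $T_x(v)\cdot T_{lx}(w)\subseteq T_{rx}(v+w)$ for all $x\neq\varepsilon$ and all $v,w\in U$.
\end{enumerate}
\end{mdef}

Each position is uniquely of the form $n^k\rho$, where $\rho$ does not begin with $n$. We call $\rho$ its \emph{root}, and we call the set of positions with a given root a \emph{block}. The roots are $\varepsilon$, $c$, and the words $ly$ and $ry$ for $y\in P\setminus\{\varepsilon\}$. The blocks of $ly$ and $ry$ are the \emph{children} of the position $y$, and $y$ is their \emph{parent}. The blocks of $\varepsilon$ and $c$ have no parent. The block of $\varepsilon$ is the \emph{top block}.

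By Lemma~\ref{lem:theories}(ii), a choice of label for a vector at a root extends uniquely to the block so as to satisfy (L2). The \emph{default} choice is $\LL$ if the root begins with $r$, and $\emptyset$ otherwise.

The next lemma is the heart of the proof. It says that a witness can always be added in a new dimension without changing any existing label.

\begin{lemma}\label{lem:extension}
Let $T$ be a labelling of $U$, and let $U'=U\oplus\Q e$.
\begin{enumerate}[(i)]
\item For each prime theory $\Delta$, $T$ extends to a labelling of $U'$ with $T_c(e)=\Delta$.
\item Let $x\neq\varepsilon$ and $u\in U$, and let $\Delta,\Theta$ be prime theories with $T_x(u)\cdot\Delta\subseteq\Theta$. Then $T$ extends to a labelling of $U'$ with $T_{lx}(e)=\Delta$ and $T_{rx}(u+e)=\Theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call the vectors in $U'\setminus U$ \emph{new}. We label them block by block, in such a way that (L1) and (L2) are evident. We must then check
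\begin{equation}\label{eq:check}
T_y(v)\cdot T_{ly}(w)\subseteq T_{ry}(v+w)
\end{equation}
for $y\neq\varepsilon$ and for $v,w$ not both in $U$. For such $v,w$, at least one of $w$ and $v+w$ is new. If moreover $v\in U$, then both are new.

Call a block \emph{quiet} if every new vector receives the default label on it. By \eqref{eq:trivial}, the inclusion \eqref{eq:check} holds in each of two situations:
\begin{enumerate}[(a)]
\item both children of $y$ are quiet;
\item at least one child of $y$ is quiet, and $v\in U$.
\end{enumerate}

For (i), put $T_c(v)=\Delta$ for every new $v$, and make all other blocks quiet. The block of $c$ has no parent, so (a) always applies.

For (ii), let $x_0=x$, and let $x_{i+1}$ be the parent of the block of $x_i$, for as long as there is one. The roots get shorter, so this gives a finite sequence $x_0,\dots,x_m$. Its members lie in distinct blocks, none of which is a child of $x$. Label each new vector $v$ as follows.
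\begin{itemize}
\item $T_{lx}(v)=\Delta$ if $v\in\Q e$, and $T_{lx}(v)=\emptyset$ otherwise.
\item $T_{rx}(v)=\Theta$ if $v\in\Q(u+e)$, and $T_{rx}(v)=\LL$ otherwise.
\item $T_{x_i}(v)=\emptyset$ for $0\leq i\leq m$. If $x_i=n^k\rho$, this is arranged by giving the root $\rho$ the label $\emptyset$ when $k$ is even and $\LL$ when $k$ is odd.
\item All other blocks are quiet.
\end{itemize}

If $y$ is not among the $x_i$, then (a) applies. So let $y=x_i$. If $v$ is new, then $T_y(v)=\emptyset$ and \eqref{eq:check} holds. So let $v\in U$. If $i\geq1$, the only child of $y$ that can fail to be quiet is the block of $x_{i-1}$, and (b) applies.

This leaves $y=x$ and $v\in U$, so that $w$ and $v+w$ are new. By \eqref{eq:trivial}, we may assume that $w=\lambda e$ and $v+w=\mu(u+e)$ with $\lambda,\mu\neq0$. Comparing coefficients of $e$ gives $\lambda=\mu$, and hence $v=\lambda u$. By (L1) on $U$, the inclusion \eqref{eq:check} now reads $T_x(u)\cdot\Delta\subseteq\Theta$, which is our hypothesis.
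\end{proof}

\begin{lemma}\label{lem:generic}
Let $V$ be a rational vector space of countably infinite dimension, and let $\Gamma$ be a prime theory. There is a labelling of $V$ with $T_\varepsilon(0)=\Gamma$ such that:
\begin{enumerate}[({W}1)]
\item if $C\to D\notin\Lambda$, then $C\in T_c(w)$ and $D\notin T_c(w)$ for some $w$;
\item if $x\neq\varepsilon$ and $C\to D\notin T_x(u)$, then $C\in T_{lx}(w)$ and $D\notin T_{rx}(u+w)$ for some $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U_j$ be spanned by the first $j$ members of a basis. Label $U_0=\{0\}$ by putting $T_\varepsilon(0)=\Gamma$ and using the default at every other root. Then (L3) holds by \eqref{eq:trivial}.

A \emph{task} is a conditional $C\to D$, or a triple $(x,u,C\to D)$ with $x\in P\setminus\{\varepsilon\}$ and $u\in V$. There are countably many tasks, and we list them so that each occurs infinitely often. Extend the labelling from $U_j$ to $U_{j+1}$ according to the $j$th task. For a conditional outside $\Lambda$, use Lemmas~\ref{lem:theories}(i) and~\ref{lem:extension}(i) to add a witness for (W1). For a triple with $u\in U_j$ and $C\to D\notin T_x(u)$, use Lemmas~\ref{lem:theories}(iii) and~\ref{lem:extension}(ii) to add a witness for (W2). Otherwise use Lemma~\ref{lem:extension}(i) with $\Delta=\emptyset$. The union of these labellings is as required.
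\end{proof}

\subsection{$\mathbf{BM}$ and $\mathbf{B}$ are the Cores of $\mathbf{R}$}

\begin{theorem}[Core Theorem]\label{thm:core}
Let \logic{L} be a logic contained in \KR. If $\BM\subseteq\logic{L}$, then $\logic{L}^{\LRCN}=\BM$. If $\logic{B}\subseteq\logic{L}$, then $\logic{L}^{\LRCN^{\sim}}=\logic{B}$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:skeleton} and~\ref{lem:sound}, $\Lambda$ is contained in the core. For the converse, let $A_0\notin\Lambda$. Since $\Lambda$ is a theory, there is a prime theory $\Gamma\supseteq\Lambda$ omitting $A_0$. Take a labelling of $V$ as in Lemma~\ref{lem:generic}, and put $\val{p_x}=\{v:p\in T_x(v)\}$. By (L1), this defines a valuation.

We first claim that for all $A$, all $v$, and all $x$ outside the top block,
\begin{equation}\label{eq:truth}
v\in\val{\sk_x(A)}\quad\text{iff}\quad A\in T_x(v).
\end{equation}
The proof is by induction on $A$, noting that $x^n$, $x^l$, and $x^r$ also lie outside the top block. The claim holds for atoms by definition. The cases of $\land$ and $\lor$ hold because labels are prime theories. For negation, (L2) says that $\neg B\in T_x(v)$ iff $B\notin T_{x^n}(v)$. For conditionals, (L3) and (W2) say that $C\to D\in T_x(v)$ iff, for every $w$, $C\in T_{lx}(w)$ implies $D\in T_{rx}(v+w)$. By the inductive hypothesis and \eqref{eq:arrow}, this is equivalent to $v\in\val{\sk_x(C\to D)}$.

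In the top block we need only one direction at each position. We claim that for all $A$ and all positions $x=n^k$,
\begin{equation}\label{eq:top}
\begin{aligned}
&\text{if $k$ is even and }A\notin T_x(0),\text{ then }0\notin\val{\sk_x(A)};\\
&\text{if $k$ is odd and }A\in T_x(0),\text{ then }0\in\val{\sk_x(A)}.
\end{aligned}
\end{equation}
Again use induction on $A$. Atoms, $\land$, and $\lor$ are treated as before, and negation exchanges the two lines. A conditional at $x\neq\varepsilon$ is treated as before, using \eqref{eq:truth} at $lx$ and $rx$. Finally, suppose $C\to D\notin T_\varepsilon(0)=\Gamma$. Then $C\to D\notin\Lambda$, so (W1) and \eqref{eq:truth} give $\val{\sk_c(C)}\not\subseteq\val{\sk_c(D)}$. Hence $0\notin\val{\sk_\varepsilon(C\to D)}$.

By \eqref{eq:top}, $0\notin\val{\sk_\varepsilon(A_0)}$. So $\sk_\varepsilon(A_0)\notin\KR$, and by Lemma~\ref{lem:skeleton}, $A_0$ is not in the core of \logic{L}.
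\end{proof}

\begin{cor}
Every subset of \KR{} closed under lericone substitutions is contained in \BM. Every subset of \KR{} closed under faithful lericone substitutions is contained in \logic{B}.
\end{cor}

\begin{cor}
If \logic{L} is a logic with $\Lambda\subseteq\logic{L}\subseteq\KR$, then $A\in\Lambda$ iff $\sk_\varepsilon(A)\in\logic{L}$. Thus \BM{} and \logic{B} embed in \logic{T}, \logic{E}, and \logic{R} by translations that only rename occurrences of atoms.
\end{cor}

\subsection{Philosophical Reflections}

\citet{slf} motivate lericone substitutions by the view that negation and the conditional transform topic, and that antecedent and consequent do so differently. Their results show that \logic{B} and \BM{} are \emph{available} to someone who holds this view. They leave open that such a person could keep much more of \logic{R}.

Theorem~\ref{thm:core} excludes that possibility. Suppose one accepts as logical truths just those theorems of \logic{R} that do not depend on identifying atoms across topic-transforming contexts. If double negation preserves topic, one's logic is exactly \logic{B}. If it does not, one's logic is exactly \BM. The familiar disputes over contraction, permutation, and conjunctive syllogism make no difference to the outcome, since partisans of \logic{DJ}, \logic{RW}, \logic{E}, and \logic{R} all arrive at the same two logics. Even accepting explosion, as \KR{} does, makes no difference.

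This also gives a new account of why \logic{B} is basic. Its usual credential is that it is the \emph{least} logic of the ternary relational semantics with involutive negation. It is equally the \emph{greatest} sublogic of \logic{R} that meets an independently motivated standard of formality.

\section{The Lericone Cores of Classical Logic}\label{sec:clv}

Some upper bound is needed in Theorem~\ref{thm:core}. \citet{slf} identify their logics \CLV{} and $\CLV^{\sim}$ with $\logic{CL}^{\LRCN}$ and $\logic{CL}^{\LRCN^{\sim}}$, and observe that $(p\to q)\lor(q\to r)$ is in \CLV{} but not in \BM. We take these identifications as definitions. The whole difference between the classical and the relevant cores turns out to be the scheme
\begin{equation}\tag{Z}
((A\land C)\to(B\lor D))\to((A\to B)\lor(C\to D)).
\end{equation}

\subsection{One Axiom Suffices}

\begin{theorem}\label{thm:clv}
\CLV{} is axiomatized by adding \textup{(Z)} to the axioms and rules of \BM. Likewise, $\CLV^{\sim}$ is axiomatized by adding \textup{(Z)} to those of \logic{B}.
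\end{theorem}
\begin{proof}
Now let $\Lambda$ be \BM{} or \logic{B} with (Z) added. Lemma~\ref{lem:theories} is unaffected. So is Lemma~\ref{lem:sound}, since $\sk_\varepsilon$ takes instances of (Z) to instances of (Z). As $\Lambda\subseteq\logic{CL}$, it follows that $\Lambda$ is contained in the core of \logic{CL}.

Conversely, let $A_0\notin\Lambda$. We choose one prime theory $T_x$ for each position $x$, by recursion on length. Let $T_\varepsilon$ contain $\Lambda$ and omit $A_0$, and pass from a root to its block by $T_{x^n}=T_x^*$.

Given $T_x$, let $C_1\to D_1,\dots,C_j\to D_j$ be the conditional subformulas of $A_0$ outside $T_x$. If $j=0$, put $T_{x^l}=T_{x^r}=\emptyset$. Otherwise, repeated use of (Z) and primeness gives
\[
(C_1\land\dots\land C_j)\to(D_1\lor\dots\lor D_j)\notin T_x.
\]
For $x\neq\varepsilon$, Lemma~\ref{lem:theories}(iii) supplies $T_{lx}$ containing every $C_i$ and $T_{rx}$ omitting every $D_i$, with $T_x\cdot T_{lx}\subseteq T_{rx}$. For $x=\varepsilon$, the displayed formula is outside $\Lambda$, so Lemma~\ref{lem:theories}(i) supplies $T_c$ containing every $C_i$ and omitting every $D_i$. As a result, for every $x\neq\varepsilon$ and every subformula $C\to D$ of $A_0$,
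\begin{equation}\label{eq:classical}
C\to D\in T_x\quad\text{iff}\quad C\notin T_{lx}\text{ or }D\in T_{rx}.
\end{equation}

Make $p_x$ true iff $p\in T_x$, and evaluate classically. The two inductions in the proof of Theorem~\ref{thm:core} now go through for subformulas of $A_0$. Condition \eqref{eq:classical} replaces (L3) and (W2), and the choice of $T_c$ replaces (W1). So $\sk_\varepsilon(A_0)$ is false, and $A_0$ is not in the core.
\end{proof}

\subsection{The Modal Case}

\citet{fl26} add $\Box$ to the language and a letter $b$ to the sequences, with $\sigma(x,\Box A)=\Box\sigma(bx,A)$. They ask for an axiomatization of $\logic{K}^{\mathsf{MPos}}$, the core of the modal logic \logic{K} for faithful substitutions of this kind. (We continue to require faithfulness of all formulas.) Their logic $\logic{B}^\Box$ extends \logic{B} by the axiom $(\Box A\land\Box B)\to\Box(A\land B)$ and the rule $A\to B\Rightarrow\Box A\to\Box B$.

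\begin{theorem}
$\logic{K}^{\mathsf{MPos}}$ is axiomatized by adding \textup{(Z)} to $\logic{B}^\Box$.
\end{theorem}
\begin{proof}
Let $\Lambda$ be this system. Add the operation $x^b=bx$ on positions, and put $\sk_x(\Box A)=\Box\sk_{bx}(A)$. The proofs of Lemmas~\ref{lem:skeleton}--\ref{lem:theories} still apply, with the new rule handled by \eqref{eq:move} at $x=bc$. Since $\Lambda\subseteq\logic{K}$, it follows that $\Lambda$ is contained in the core.

Let $A_0\notin\Lambda$. A \emph{world} is a family $T=(T_x)_{x\in P}$ of prime theories satisfying $T_{x^n}=T_x^*$ and \eqref{eq:classical}. By the recursion above, any choice of prime theories at the roots $\varepsilon$, $c$, and $by$ ($y\in P$) extends to a world. Let $T'$ be accessible from $T$ when $\{C:\Box C\in T_x\}\subseteq T'_{bx}$ for all $x$. Make $p_x$ true at $T$ iff $p\in T_x$.

If $\Box D\notin T_x$, then $\{C:\Box C\in T_x\}$ is a theory omitting $D$. Take $T'_{bx}$ to be a prime extension of it omitting $D$, take $T'_{by}=\LL$ for $y\neq x$, and extend to a world $T'$. This shows that $\Box D\in T_x$ iff $D\in T'_{bx}$ for all $T'$ accessible from $T$, which is the step for $\Box$ in both inductions. Hence $\sk_\varepsilon(A_0)$ is false at any world whose $T_\varepsilon$ and $T_c$ are chosen as in Theorem~\ref{thm:clv}.
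\end{proof}

\section{The Depth Cores of Relevant Logics}\label{sec:depth}

One might now expect the coarser substitutions to extract from \logic{R} some other familiar weak logics, such as Brady's depth relevant systems. We show that they do not.

\begin{mdef}
The \emph{depth} of a lericone sequence is the number of its letters other than $n$. Its \emph{sign} is positive if the number of letters $l$ and $n$ in it is even, and negative otherwise. Its \emph{$cn$-sequence} results from changing each $l$ and $r$ to $c$. A lericone substitution $\sigma$ is a \emph{depth}, \emph{signed depth}, or \emph{$cn$-substitution} if $\sigma(x,p)$ depends only on $p$ and, respectively, the depth, the depth and sign, or the $cn$-sequence of $x$.
\end{mdef}

An occurrence of an atom in $A$ has the depth and sign of the sequence at which it is reached in computing $\sigma(\varepsilon,A)$. Call $A$ \emph{balanced} if any two occurrences of the same atom in $A$ have the same depth and sign. Depth and signed depth substitutions act on a balanced formula as uniform substitutions. So do $cn$-substitutions, if the formula is negation-free. Hence every balanced theorem of a logic lies in its depth and signed depth cores, and also in its $cn$-core if it is negation-free.

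\subsection{The Depth Cores of $\mathbf{R}$ are Undecidable}

Write $A\leq B$ for $A\to B\in\logic{R}$, and $A\equiv B$ when $A\leq B$ and $B\leq A$. We use replacement of equivalents and the following familiar facts about \logic{R} \citep[see][]{ab}.
\begin{enumerate}[({F}1)]
\item Fusion, $A\circ B=\neg(A\to\neg B)$, is monotone, associative, and commutative up to $\equiv$. Also $A\leq A\circ A$, and $A\circ B\leq C$ iff $A\leq B\to C$.
\item $(A\to A)\to(A\to B)\equiv A\to B$.
\item Let $t$ be the conjunction of the formulas $q\to q$, for $q$ in a finite set containing the atoms of $Y$. Then $t\leq Y\to Y$, and so $t\to Y\equiv Y$.
\end{enumerate}

We first show how to separate signs. Given a finite set $Q$ of atoms, take two new atoms $q^+$ and $q^-$ for each $q\in Q$. Define $Y^+$ and $Y^-$ for negation-free $Y$ over $Q$ by letting both maps commute with $\land$ and $\lor$, and setting
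\[
(Y\to Z)^+=Y^-\to Z^+,\qquad (Y\to Z)^-=Y^+\to Z^-.
\]
Put
\[
E=\bigwedge_{q\in Q}(q^-\to q^+),\qquad E'=\bigwedge_{q\in Q}(q^+\to q^-),
\]
and let $I$ be the conjunction of all the formulas $q^+\to q^+$ and $q^-\to q^-$. By (F1), $E\circ E'\leq I$.

\begin{lemma}\label{lem:split}
If $X$ is a negation-free theorem of \logic{R} over $Q$, then $E\land I\leq X^+$.
\end{lemma}
\begin{proof}
Call a formula $Y$ in the new atoms \emph{good} if $E\land I\leq Y$. Each $q^-\to q^+$ is good, and by (F3) so is each theorem of \logic{R} in the new atoms. Good formulas are closed under adjunction, and by (F1) under modus ponens. Let $\widetilde Y$ result from $Y$ by replacing every $q$ with $q^+$. By induction on $Y$, using the lattice axioms and the prefixing and suffixing axioms of \logic{R}, both $Y^-\to\widetilde Y$ and $\widetilde Y\to Y^+$ are good. Since $\widetilde X$ is a theorem, $X^+$ is good.
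\end{proof}

\begin{lemma}\label{lem:balance}
From each negation-free formula $A$ one can compute a balanced negation-free formula $A^\dagger$ such that $A\in\logic{R}$ iff $A^\dagger\in\logic{R}$.
\end{lemma}
\begin{proof}
We begin by equalizing depths. Take new atoms $z$ and $y$. For any atom $q$ put
\[
J_1=z\to z,\quad J_{j+1}=J_j\to J_j,\qquad q^{(1)}=z\to q,\quad q^{(j+1)}=J_j\to q^{(j)}.
\]
All atoms in $q^{(j)}$ occur at depth $j$, and $q^{(j)}\equiv z\to q$ by (F2).

Choose $k$ greater than the depth of every occurrence in $A$. Form $\widehat A$ by replacing each occurrence of an atom $p$ at depth $d$ in $A$ with $p^{(k-d)}$. All atoms in $\widehat A$ occur at depth $k$, and $\widehat A$ is equivalent to the instance of $A$ under $p\mapsto z\to p$. Put
\[
H=\widehat A\to y^{(k)},\qquad G=z\to y,\qquad m=k+1.
\]
Let $Q$ consist of $z$, $y$, and the atoms of $A$. With new atoms $f_1,\dots,f_m$, put
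\begin{gather*}
S=f_1\to(f_2\to\cdots\to(f_m\to E)\cdots),\\
X_1=f_1\land H^-,\qquad X_i=f_i\quad(1<i<m),\qquad X_m=f_m\land E',\\
A^\dagger=S\to(X_1\to(X_2\to\cdots\to(X_m\to G^+)\cdots)).
\end{gather*}
In $A^\dagger$, both occurrences of $f_i$ are negative and have depth $i+1$. Every occurrence of $q^+$ is positive, every occurrence of $q^-$ is negative, and all of these have depth $m+2$. So $A^\dagger$ is balanced.

Suppose $A\in\logic{R}$. Then $\widehat A\in\logic{R}$, so $H\to G\in\logic{R}$. By Lemma~\ref{lem:split}, $E\land I\leq H^-\to G^+$. Let $W=S\circ X_1\circ\dots\circ X_m$. Since $X_i\leq f_i$, we have $W\leq E$. Since $X_m\leq X_m\circ X_m$, we have
\[
W\leq W\circ X_m\leq E\circ E'\leq I.
\]
So $W\leq H^-\to G^+$, and therefore
\[
W\leq W\circ X_1\leq(H^-\to G^+)\circ H^-\leq G^+.
\]
By (F1), this says that $A^\dagger\in\logic{R}$.

Conversely, suppose $A^\dagger\in\logic{R}$. Let $t$ be the conjunction of the formulas $p\to p$ for $p$ in $A$. Substitute $p$ for $p^\pm$ for each such $p$, substitute $A$ for $y^\pm$, and substitute $t$ for $z^\pm$ and for every $f_i$. Then $E$ and $E'$ become conjunctions of identities. By (F3), $S$ becomes a theorem, $H^-$ becomes equivalent to $A\to A$, and $G^+$ becomes equivalent to $A$. So every $X_i$ becomes a theorem too, and modus ponens gives $A\in\logic{R}$.
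\end{proof}

\begin{theorem}\label{thm:undecidable}
The depth core, the signed depth core, and the $cn$-core of \logic{R} are undecidable.
\end{theorem}
\begin{proof}
The set of negation-free theorems of \logic{R} is undecidable \citep{urquhart}.\footnote{See \citet{knudstorp} for another proof.} Each of the three cores is contained in \logic{R} and contains all its balanced negation-free theorems. So by Lemma~\ref{lem:balance}, a negation-free $A$ is in \logic{R} iff $A^\dagger$ is in the core.
\end{proof}

By contrast, \logic{B} is decidable \citep{fine}, and so is \BM, which embeds in \logic{B} by Theorem~\ref{thm:core}. All that a $cn$-sequence forgets is the difference between antecedent and consequent. Attending to that difference, as \citet{slf} urge, turns an undecidable core into a decidable one.

\subsection{The Depth Cores are Not Finitely Axiomatizable}

Fix pairwise distinct atoms $p_{[i]}$, for $p\in\At$ and $i\in\mathbb{Z}$. Let $\ds_i(A)$ result from $A$ by replacing each occurrence of $p$ at depth $d$ with $p_{[i+d]}$.

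\begin{mdef}
A rule $A_1,\dots,A_h\Rightarrow B$ is \emph{depth-sound} if, for every valuation on a \KR-frame such that $0\in\val{\ds_i(A_j)}$ for all $i\in\mathbb{Z}$ and all $j$, we have $0\in\val{\ds_i(B)}$ for all $i\in\mathbb{Z}$. We count an axiom as a rule with $h=0$. Derivations may use any uniform substitution instance of a rule.
\end{mdef}

Every member of the depth core of \KR{} is a depth-sound axiom. The rules (R1)--(R5) are depth-sound, because $0\in X\to Y$ iff $X\subseteq Y$. For modus ponens, for example, one uses $\ds_i(A)$ and $\ds_{i-1}(A\to B)$. Ackermann's rule $A,\neg A\lor B\Rightarrow B$ and the rule $A\Rightarrow\neg(A\to\neg A)$ are depth-sound as well.

For distinct atoms $q_1,\dots,q_N$, let $\alpha=q_1\lor\dots\lor q_N$, and put
\[
H_N=(\neg\alpha\to\alpha)\to\bigvee_{j=1}^N\neg(q_j\to\neg q_j).
\]
This is a theorem of \logic{T}, since $(\neg\alpha\to\alpha)\to\alpha$ and each $q_j\to\neg(q_j\to\neg q_j)$ are. It is balanced, since every occurrence of an atom in it is positive and has depth $2$. The proof just given passes through formulas that mix depths. We show that no fixed supply of depth-sound principles can replace that detour.\footnote{The formulas $H_N$ are reminiscent of the axioms that \citet{hughes} gave for frames in which every world sees a reflexive world. The use of a bad algebra whose subalgebras on few generators are good goes back at least to \citet{monk}.}

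\begin{lemma}\label{lem:frames}
Let $J\subsetneq\{1,\dots,m\}$. On $K(m,J)=\{0,s,g_1,\dots,g_m\}$, let $R$ hold of a triple containing $0$ iff its other two members are equal. Let $R$ hold of every triple of nonzero points, except the permutations of $(s,g_j,g_j)$ with $j\in J$. Then $K(m,J)$ is a \KR-frame.
\end{lemma}
\begin{proof}
Only the last frame condition needs checking. Suppose $Rabe$ and $Recd$. If $a,b,c,d$ are all nonzero, take $f=g_j$ for any $j\notin J$. If $a$, $b$, $c$, or $d$ is $0$, take $f$ to be $c$, $d$, $a$, or $b$, respectively.
\end{proof}

\begin{theorem}\label{thm:nfa}
If $N>2^k$, then $H_N$ is not derivable from depth-sound axioms and rules each of which involves at most $k$ atoms.
\end{theorem}
\begin{proof}
We evaluate formulas in a different Boolean algebra at each depth. Write $K(1,\emptyset)=\{0,s,g\}$, and put
\[
D_i=\mathcal{P}(\{0,s,g\})\quad(i\leq1),\qquad D_2=\mathcal{P}(\{1,\dots,N\}),\qquad D_i=\{\bot,\top\}\quad(i\geq3).
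\]
Define $\circ:D_{i+1}\times D_{i+1}\to D_i$ as follows. For $i\leq0$, it is the operation of the frame $K(1,\emptyset)$. For $i\geq2$, it returns the top element if both arguments are $\top$, and the bottom element otherwise. For $i=1$, the set $X\circ Y$ contains
\begin{itemize}
\item $0$ iff $X\cap Y\neq\emptyset$;
\item $s$ iff some member of $X$ differs from some member of $Y$;
\item $g$ iff $X$ and $Y$ are both nonempty.
\end{itemize}
Put $X\to Y=\neg(X\circ\neg Y)$.

A \emph{layered valuation} $v$ gives each $p_{[i]}$ a value in $D_i$, and thereby gives each $\ds_i(A)$ a value in $D_i$. An element of $D_i$ is \emph{designated} if $i\leq1$ and it contains $0$, or if $i\geq2$ and it is the top element. Say that $v$ \emph{verifies} $A$ if $v(\ds_i(A))$ is designated for all $i$. Say that $A$ is \emph{valid} if every layered valuation verifies it.

The formula $H_N$ is not valid. To see this, give each $q_j$ the value $\{j\}$ in $D_2$. In $D_1$, the antecedent of $H_N$ then has the value $\neg(\emptyset\circ\emptyset)=\{0,s,g\}$. Each disjunct of the consequent has the value $\{j\}\circ\{j\}=\{0,g\}$. So the value of $\ds_0(H_N)$ omits $0$.

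It remains to show that each substitution instance of a depth-sound rule in at most $k$ atoms preserves validity. A layered valuation $v$ verifies $\tau(A)$, for a uniform substitution $\tau$, iff the layered valuation $p_{[i]}\mapsto v(\ds_i(\tau(p)))$ verifies $A$. So it is enough to show that any $v$ verifying the premises of the rule itself verifies its conclusion $B$.

The values $v(p_{[2]})$, for $p$ in the rule, partition $\{1,\dots,N\}$ into nonempty cells $C_1,\dots,C_m$, with $m\leq2^k<N$. Let $D_2'$ be the algebra of unions of cells, and let $D_i'=D_i$ for $i\neq2$. These algebras are closed under our operations. Put $J=\{j:|C_j|=1\}$. Since $m<N$, we may fix $j_0\notin J$. Let $K=K(m,J)$ and $G=\{g_1,\dots,g_m\}$.

Choose any $j_1\in\{1,\dots,m\}$. Partition $K$ into sets $E_1,\dots,E_m$ by putting $g_j$ in $E_j$, $s$ in $E_{j_0}$, and $0$ in $E_{j_1}$. Define Boolean embeddings $e_i:D_i'\to\mathcal{P}(K)$ as follows. For $i\leq1$, $e_i$ sends $\{0\},\{s\},\{g\}$ to $\{0\},\{s\},G$. The map $e_2$ sends $C_j$ to $E_j$. For $i\geq3$ there is only one choice. We claim that
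\begin{equation}\label{eq:embed}
e_i(X\circ Y)=e_{i+1}(X)\circ e_{i+1}(Y)\qquad(X,Y\in D'_{i+1}).
\end{equation}
Both sides distribute over unions, so it suffices to check this on Boolean atoms.

For $i\geq2$, the claim is that $K\circ K=K$. For $i\leq0$, note that $\{0\}$ is an identity for $\circ$ in both frames. In $K$ we have $\{s\}\circ\{s\}=G\circ G=K$ and $\{s\}\circ G=K\setminus\{0\}$, using the point $g_{j_0}$. The same equations hold in $K(1,\emptyset)$ with $\{g\}$ for $G$.

For $i=1$, compare $C_a\circ C_b$ with $E_a\circ E_b$. The first contains $g$, and the second includes $G$. Each contains $0$ iff $a=b$. Both contain $s$ unless $a=b\in J$. If $a=b\in J$, then $C_a$ is a singleton and $E_a\subseteq\{0,g_a\}$, so neither contains $s$. This proves \eqref{eq:embed}.

Now put $\val{p_{[i]}}=e_i(v(p_{[i]}))$ for each atom $p$ of the rule. By \eqref{eq:embed}, $\val{\ds_i(A)}=e_i(v(\ds_i(A)))$ for every $A$ in these atoms. The image of a designated element contains $0$. Since $v$ verifies the premises and the rule is depth-sound, $0\in e_i(v(\ds_i(B)))$ for all $i$. For $i\neq2$, this says that $v(\ds_i(B))$ is designated. For $i=2$, it says that $C_{j_1}\subseteq v(\ds_2(B))$. As $j_1$ was arbitrary, $v(\ds_2(B))$ is the top element. So $v$ verifies $B$.
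\end{proof}

\begin{cor}\label{cor:nfa}
Let \logic{L} be a logic with $\logic{T}\subseteq\logic{L}\subseteq\KR$, for example \logic{E} or \logic{R}. Neither the depth core nor the signed depth core of \logic{L} is generated by finitely many axiom schemes under (R1)--(R5), or under any other finite set of depth-sound rules.
\end{cor}
\begin{proof}
Both cores contain every $H_N$. Both are contained in the depth core of \KR, so any axioms for them are depth-sound. Finitely many axioms and rules involve boundedly many atoms, so Theorem~\ref{thm:nfa} applies.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Lericone hyperformality characterizes the weak relevant logics in which it was first observed. Every logic from \logic{B} to \KR{} has \BM{} as its lericone core and \logic{B} as its faithful core, and passing to classical logic adds just the axiom (Z). Depth hyperformality is a much weaker constraint. The depth core of \logic{R} contains a coded copy of the whole positive fragment of \logic{R}, and the recursive axiomatization of \citet{llw} cannot be replaced by a finite one with the usual rules.

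Several questions remain. Corollary~\ref{cor:nfa} does not cover rules that are admissible without being depth-sound, and it does not cover the $cn$-core. We also do not know exactly which logics have \logic{B} as their faithful core. Finally, it is natural to ask whether Theorem~\ref{thm:core} extends to the quantified versions of \logic{B} and \logic{R}.

\end{document}
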